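\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mdframed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{\bf Two Is the Threshold:\\ Information-Distortion Tradeoffs for Arbitrary Welfare Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution must be chosen from a feasible family so as to maximize the total value of $n$ agents. We know how each agent ranks her options, and we may ask her for a few numerical values. The number of queries needed for constant \emph{distortion} was recently determined for one-sided matching and, as a function of the number of alternatives, for deterministic voting. We determine it for randomized algorithms over \emph{arbitrary} feasible families, and find a sharp threshold at distortion $2$. Suppose that a solution gives each agent at most polynomially many options. Then $O(\log n)$ queries per agent suffice for distortion $2+\eps$, however many options there are, and this is optimal. For distortion $2-\eps$, with $K\ge n$ options per agent, the worst-case number of queries is $\Theta(\log n\log K)$. We also show that one query per agent always suffices for distortion $O(\log^3 n)$. The algorithms apply to two-sided and general matching, clustering, constrained allocation, kidney exchange, and elections with any number of alternatives.
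\end{abstract}

\section{Introduction}

Many collective decisions have the same form. Each agent has values for her options, some combinations of options are feasible, and we want a feasible combination of large \emph{social welfare}. Matching agents to items, pairing them with each other, splitting them into teams and electing a winner are all examples. Agents usually report rankings rather than values. The \emph{distortion} of an algorithm is the worst-case factor by which its welfare falls short of the optimum \cite{PR}.

Amanatidis, Birmpas, Filos-Ratsikas and Voudouris proposed to supplement the rankings with a few \emph{value queries}, first in voting \cite{Peek} and then in matching \cite{Few}. The second paper introduced a framework, Ordinal-Max-on-Graphs, in which the feasible solutions are an arbitrary family of edge sets of a graph on a vertex set $U$. It obtained constant distortion throughout this framework with $O(\log^2|U|)$ queries per agent. Its open problems include the power of randomization and better tradeoffs beyond one-sided matching.

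Amanatidis, Filos-Ratsikas and Voudouris \cite{Opt} have now shown that constant distortion takes $\Theta(\log n)$ queries in one-sided matching, and $\Theta(\log m)$ queries in deterministic voting over $m$ alternatives. Their matching algorithm commits greedily to edges, which can be arbitrarily bad under other constraints. Their voting algorithm applies to any problem if we treat solutions as alternatives, but then $m$ can be exponential and the number of queries polynomial. This leaves the general question open:

\begin{quote}
\emph{How much cardinal information does approximate welfare maximization require when nothing is assumed about the set of feasible solutions?}
\end{quote}

\subsection{Our Contribution}

Let $K$ be the largest number of options of an agent, and let $\Delta$ be the largest number that one solution gives to one agent. In voting and matching, $\Delta=1$. Values are nonnegative and need not be normalized.

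\begin{itemize}
\item In Section~\ref{sec:upper} we give a randomized algorithm with distortion $2+\eps$ that makes $O(\eps^{-3}\log(n\Delta/\eps))$ queries per agent, for every feasible family. The bound depends neither on $K$ nor on the number of solutions. It matches the $\Omega(\log n)$ lower bound of \cite{Opt}. A deterministic variant makes $O(\eps^{-4}\log^2(n\Delta/\eps))$ queries.

\item In Section~\ref{sec:lower} we show that the constant $2$ cannot be improved. For a simple problem of assigning couples to positions, distortion $2-\eps$ requires $\Omega(\log n\log K)$ queries, even with randomization. Hence the binary search of \cite{Few}, run with finer thresholds, is worst-case optimal for every constant distortion strictly between $1$ and $2$, and for no constant above $2$.

\item In Section~\ref{sec:one} we show that a single query per agent gives distortion $O(\log^3(n\Delta))$ for every feasible family. The exponent cannot be smaller than $1$, by \cite{Opt}.
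\end{itemize}

Section~\ref{sec:apps} derives the consequences for graph problems and for voting. Table~\ref{tab} summarizes the former.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
 & previous bounds & this paper\\
\hline
queries for constant distortion $D>2$ & $\Omega(\log|U|)$, $O(\log^2|U|)$ & $\Theta(\log|U|)$\\
queries for constant distortion $1<D<2$ & $\Omega(\log|U|)$, $O(\log^2|U|)$ & $\Theta(\log^2|U|)$\\
distortion with one query & $|U|^{O(1)}$ & $O(\log^3|U|)$\\
\hline
\end{tabular}
\caption{Worst-case bounds for randomized algorithms in Ordinal-Max-on-Graphs. The previous lower bound is from \cite{Opt}. The previous upper bounds are from \cite{Few}, with finer thresholds when $D\le3$ (Proposition~\ref{prop:binary}).}
\label{tab}
\end{table}

\subsubsection*{Technical Overview}

We round values to $O(\log n)$ thresholds. Each agent requests, for each threshold, a \emph{quota}: an expected number of options that she values at least that much. From the rankings alone we compute a lottery over solutions with the following property. In every solution, the value attached to unmet requests is at most half of the total value requested. Suppose that every quota were exactly twice what the lottery delivers. Then every request would be half unmet, and half of the total request would be at most the welfare of the lottery. So the lottery would have half of the optimal welfare.

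We approach this situation by adjusting the quotas multiplicatively for $O(\log n)$ rounds. Testing every threshold in every round would cost $\log^2 n$ queries. The property of the lottery, however, holds for all thresholds, whether or not we test them. We therefore give each agent one budget, let a multi-armed bandit algorithm divide it among her thresholds, and test one threshold per round. The time to find the budget and the time to divide it then add instead of multiplying.

In the lower bound, two partners rank a list of positions in opposite orders. Satisfying one of them is easy. Satisfying both requires a full binary search, and we make the algorithm repeat that search at $\Omega(\log n)$ scales.

With one query, the agents asked in different rounds must be different. We choose the query of a new agent by computing the lottery that would arise if she joined the previous sample. By symmetry, her answer then measures the welfare that the actual lottery gives to that sample.

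\subsection{Related Work}

See \cite{Survey} for a survey of distortion. For a constant number $k$ of queries, the optimal deterministic distortion of one-sided matching is $\Theta(n^{1/k})$ \cite{Few,Dice,ES}. The two-query result of \cite{Dice} extends to bounded-degree problems whose solutions can contain any small matching. Ma, Menon and Larson \cite{MML} obtain distortion $1+\eps$ in matching with $O(\log^2 n)$ threshold queries, for normalized values.

Ebadian and Shah \cite{ES} use stable committees to obtain distortion $O(\min\{n,m\}^{1/k})$ in voting for constant $k$. This is the closest earlier result that does not depend on the number of solutions. Its hidden factor grows linearly in $k$, so it does not reach constant distortion. Caragiannis and Fehrs \cite{CF} prove that constant distortion needs $\Omega(\log m)$ deterministic queries in voting. They also give a randomized rule with $O(\log m)$ queries and distortion $O(\log m)$.

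The closest work is \cite{Opt}. With logarithmically many deterministic queries it achieves distortion $2+\eps$ in one-sided matching and $1+\eps$ in voting. It also determines the randomized tradeoff for one-sided matching. We use the lower bound, \cite[Theorem~3.8]{Opt}: \emph{for every $k\ge1$, every randomized $k$-query algorithm for one-sided matching has distortion}
\begin{equation}\label{eq:known}
\Omega\left(\frac{\log n}{k\log(1+(\log n)/k)}\right).
\end{equation}

Several of our tools have known origins. Lemma~\ref{lem:lottery} uses the minimax argument behind maximal lotteries \cite{Fish} and stable lotteries \cite{Cheng}; Charikar et al.\ \cite{Six} apply it to convex functions of ranks. Lemma~\ref{lem:bandit} is the bandit bound of Audibert and Bubeck \cite{AB}. The geometric tiers and random types in our lower bound follow \cite{Few,Opt}. Section~\ref{sec:one} combines a shrinking sequence of lotteries, in the spirit of \cite{ES}, with the leave-one-out principle \cite{HLW,GW}. It learns the scale of the values from a random half of the agents, as in \cite{Opt}.

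\section{Model definition}\label{sec:model}

A \emph{welfare problem} has a set $N$ of $n$ agents, pairwise disjoint finite nonempty sets $E_i$ of \emph{options} for $i\in N$, and a family $\F$ of subsets of $\bigcup_i E_i$, called \emph{solutions}. We assume that every option belongs to some solution, since the others can be deleted. We put
\[
K=\max_i|E_i|,\qquad \Delta=\max_{i\in N,\,Y\in\F}|Y\cap E_i|.
\]
Each option $e$ has a private value $v(e)\ge0$ to its owner, and $\SW(Y)=\sum_{e\in Y}v(e)$. Agent $i$ reports a strict ranking $\succ_i$ of $E_i$ such that $e\succ_i e'$ implies $v(e)\ge v(e')$. A \emph{query} to $i$ names an option $e\in E_i$ and returns $v(e)$.

For example, voting over a set $A$ has $E_i=\{i\}\times A$ and the solutions $N\times\{a\}$ for $a\in A$. One-sided matching has the same options, and its solutions are the perfect matchings.

\begin{definition}
A \emph{$k$-query algorithm} receives $\F$ and the rankings, makes at most $k$ queries to each agent, and returns a solution. It may be randomized, and each query may depend on all earlier answers. Its \emph{distortion} is the supremum of $\OPT/\ALG$ over all values and consistent rankings, where $\OPT=\max_{Y\in\F}\SW(Y)$ and $\ALG$ is the expected welfare of the output.
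\end{definition}

Throughout, $X$ is a fixed optimal solution and $v^*$ is the largest value of an option. Thus $v^*\le\OPT$, and we may assume $v^*>0$. One query per agent reveals $v^*$. For a threshold $\theta$ we write
\[
d_i(Y,\theta)=|\{e\in Y\cap E_i: v(e)\ge\theta\}|.
\]
A \emph{lottery} $\mu$ is a distribution over $\F$, and $\SW(\mu)$ and $d_i(\mu,\theta)$ denote expectations under $\mu$. We write $x^+=\max\{x,0\}$ and $[R]=\{1,\dots,R\}$.

\subsection{Warm-up: Rounding and Binary Search}

For $\delta\in(0,1/10]$ let $R=1+\lceil\log_{1+\delta}(n\Delta/\delta)\rceil$. Define
\[
\theta_j=v^*(1+\delta)^{1-j}\quad(j\in[R]),\qquad \theta_{R+1}=0,\qquad \tau_j=\theta_j-\theta_{j+1}\quad (j\in[R]).
\]
Then $\sum_j\tau_j=v^*$, and $\tilde v(e)=\sum_{j\in[R]:\,v(e)\ge\theta_j}\tau_j$ is $v(e)$ rounded down to a threshold. We have $\tilde v(e)\le v(e)\le(1+\delta)\tilde v(e)+\theta_R$. Since $|X|\theta_R\le\delta v^*\le\delta\,\OPT$, it follows that
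\begin{equation}\label{eq:round}
\sum_{i,j}\tau_j d_i(Y,\theta_j)\le\SW(Y)\ \ \text{for all }Y\in\F,
\qquad
\sum_{i,j}\tau_j d_i(X,\theta_j)\ge(1-2\delta)\OPT .
\end{equation}

The following is the algorithm of \cite{Few} with finer thresholds.

\begin{proposition}\label{prop:binary}
For $\eps\in(0,1]$, a deterministic algorithm achieves distortion $1+\eps$ with $O(\eps^{-1}\log(2n\Delta/\eps)\log(2K))$ queries per agent.
\end{proposition}

\begin{proof}
Take $\delta=\eps/10$. Learn $v^*$, and then learn $\tilde v$ by one binary search per agent and threshold. Return a solution that is optimal for $\tilde v$. By \eqref{eq:round}, its welfare is at least $(1-2\delta)\OPT\ge\OPT/(1+\eps)$.
\end{proof}

\section{Distortion Guarantees with Logarithmically Many Queries}\label{sec:upper}

\subsection{Lotteries that meet quotas}

For a lottery $\mu$, let $z_\mu(e)$ be the probability that the solution contains $e$. The \emph{depth} of an option $e\in E_i$ is
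\[
h_\mu(e)=\sum_{e'\succeq_i e}z_\mu(e').
\]
For $u>0$, let $e_i(\mu,u)$ be the highest-ranked option of $i$ with depth at least $u$, if there is one. The options of value at least $\theta$ form a prefix of her ranking, and their total probability is $d_i(\mu,\theta)$. Therefore
\begin{equation}\label{eq:depth}
e_i(\mu,u)\text{ exists and has value at least }\theta
\quad\Longleftrightarrow\quad u\le d_i(\mu,\theta).
\end{equation}
To \emph{test} agent $i$ on $\mu$ with quota $\rho>0$ and threshold $\theta$, we draw $u$ uniformly from $(0,\rho]$ and query $e_i(\mu,u)$ if it exists. The test \emph{succeeds} if the option exists and has value at least $\theta$. By \eqref{eq:depth}, the success probability is
\[
r_i(\mu,\rho,\theta)=\min\{1,\ d_i(\mu,\theta)/\rho\}.
\]

A \emph{request} $q=(i_q,\tau_q,\rho_q)$ consists of an agent, a positive weight and a positive quota. An agent may make several requests.

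\begin{lemma}\label{lem:lottery}
For every finite list of requests there is a lottery $\mu$, depending only on the requests, the rankings and $\F$, with the following property. For all consistent values, all thresholds $(\theta_q)_q$ and all $Y\in\F$,
\[
\sum_q\tau_q\,d_{i_q}(Y,\theta_q)\,\bigl(1-r_{i_q}(\mu,\rho_q,\theta_q)\bigr)\ \le\ \frac12\sum_q\tau_q\rho_q .
\]
\end{lemma}

\begin{proof}
For lotteries $\mu$ and $\nu$ define
\[
F(\mu,\nu)=\sum_q\tau_q\sum_{e\in E_{i_q}}z_\nu(e)\Bigl(1-\frac{h_\mu(e)}{\rho_q}\Bigr)^{+}.
\]
This function does not involve the values. It is continuous, convex in $\mu$, and linear in $\nu$.

Consider $\mu=\nu$. The intervals $(h_\nu(e)-z_\nu(e),\,h_\nu(e)]$ for $e\in E_{i_q}$ are disjoint, and $u\mapsto(1-u/\rho_q)^+$ is nonincreasing. So the inner sum is at most $\int_0^\infty(1-u/\rho_q)^+\,du=\rho_q/2$. By the minimax theorem,
\[
\min_\mu\max_\nu F(\mu,\nu)=\max_\nu\min_\mu F(\mu,\nu)\le\max_\nu F(\nu,\nu)\le\frac12\sum_q\tau_q\rho_q .
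\]
Let $\mu$ attain the minimum on the left, and let $\nu$ be the point mass on $Y$. If $e\in E_{i_q}$ has value at least $\theta_q$, then $h_\mu(e)\le d_{i_q}(\mu,\theta_q)$. Hence $(1-h_\mu(e)/\rho_q)^+\ge1-r_{i_q}(\mu,\rho_q,\theta_q)$. Keeping only these terms of $F(\mu,\nu)$ proves the claim.
\end{proof}

We fix one such lottery for each list and call it the \emph{quota lottery} of the list.

\subsection{Two update rules}

The first rule raises a budget after a success and lowers it after a failure. The budget is paid for by the value delivered, and the long-run success rate cannot be much above one half.

\begin{lemma}\label{lem:budget}
Let $y^1,\dots,y^T\in[0,1]$ be random variables, let $0<b^1\le2B$ be constants, and let
\[
b^{t+1}=b^t\bigl(1+\delta(y^t-\tfrac12)\bigr).
\]
Suppose that $\E[b^ty^t]\le V^t\le B$ for numbers $V^1,\dots,V^T$. Then
\[
\text{(a)}\quad\frac12\sum_t\E[b^t]\le\sum_tV^t+\frac{b^1}{\delta},
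\qquad\qquad
\text{(b)}\quad\frac1T\sum_t\E[y^t]\le\frac12+\frac\delta4+\frac{\ln(2B/b^1)}{\delta T}.
\]
\end{lemma}

\begin{proof}
We have $\E[b^{t+1}]\le(1-\delta/2)\E[b^t]+\delta V^t$. Summing over $t$ and using $b^{T+1}>0$ gives (a). The same recurrence gives $\E[b^t]\le2B$ by induction. Since $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, Jensen's inequality yields
\[
\ln\frac{2B}{b^1}\ \ge\ \E\Bigl[\ln\frac{b^{T+1}}{b^1}\Bigr]\ \ge\ \delta\sum_t\bigl(\E[y^t]-\tfrac12\bigr)-\frac{T\delta^2}{4}.
\]
This is (b).
\end{proof}

The second rule is a bandit algorithm with $R$ arms. In round $t$ it announces a distribution $p^t$ on $[R]$. The environment then fixes $r^t\in[0,1]^R$, which may depend on the whole past and on $p^t$. An arm $J^t$ is drawn from $p^t$, and the algorithm sees a bit $y^t$ with conditional mean $r^t_{J^t}$. We include a proof of the known regret bound, because the environment is adaptive and we cannot afford an extra factor $\log R$.

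\begin{lemma}[cf.\ \cite{AB}]\label{lem:bandit}
There is a rule that keeps all $p^t_j$ positive and guarantees, for every fixed $j\in[R]$,
\[
\sum_{t=1}^T\E[r^t_j]\le\sum_{t=1}^T\E[y^t]+3\sqrt{RT}.
\]
\end{lemma}

\begin{proof}
Let $\eta=1/\sqrt T$. Maintain $w\in\mathbb R_{>0}^R$ with $\sum_aw_a^{-2}=1$, starting from $w_a=\sqrt R$, and play $p_a=w_a^{-2}$. After a round with arm $J$ and bit $y$, put $\ell_a=(1-y)\mathbf 1[a=J]/p_a$ and $w'=w+\eta\ell$. The new vector has entries $w'_a-\lambda$, where $\lambda\in[0,\min_aw'_a)$ is the unique number with $\sum_a(w'_a-\lambda)^{-2}=1$.

Consider the potential $\Phi(w)=w_j+\sum_a1/w_a$. It is positive and starts at $2\sqrt R$. The inequality $1/(1+x)\le1-x+x^2$ for $x\ge0$ gives
\[
\Phi(w')-\Phi(w)\le\eta\ell_j-\eta\sum_ap_a\ell_a+\eta^2\sum_ap_a^{3/2}\ell_a^2 .
\]
The subsequent shift does not increase $\Phi$, since the derivative with respect to the shift $s$ is $\sum_a(w'_a-s)^{-2}-1\le0$ for $s\in[0,\lambda]$.

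We have $\sum_ap_a\ell_a=1-y$. Given the past and $r^t$, the mean of $\ell_j$ is $1-r^t_j$, and the mean of $\sum_a p_a^{3/2}\ell_a^2$ is at most $\sum_a\sqrt{p_a}\le\sqrt R$. Summing over the rounds gives
\[
0\le2\sqrt R+\eta\sum_t\E[y^t-r^t_j]+\eta^2T\sqrt R,
\]
which is the claim.
\end{proof}

\subsection{The algorithm}

\begin{mdframed}
\textsc{AdjustQuotas}$(\eps)$

\medskip\noindent
Let $\delta=\eps/42$. Query the top option of every agent to learn $v^*$, and define $R,\theta_j,\tau_j$ as in Section~\ref{sec:model}. Let $T=\lceil R/\delta^2\rceil$. Give each agent $i$ the budget $b_i^1=v^*/n$ and her own copy of the rule of Lemma~\ref{lem:bandit}.

\medskip\noindent
For $t=1,\dots,T$:
\begin{itemize}
\item Let $p_i^t$ be the distribution announced by the copy of agent $i$, and set $\rho_{ij}^t=b_i^tp_{ij}^t/\tau_j$.
\item Let $\mu^t$ be the quota lottery of the requests $(i,\tau_j,\rho^t_{ij})$ for all $i\in N$ and $j\in[R]$.
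\item For each agent $i$, draw $J$ from $p_i^t$ and test her on $\mu^t$ with quota $\rho_{iJ}^t$ and threshold $\theta_J$. Let $y_i^t$ be $1$ on success and $0$ otherwise. Report $y_i^t$ to her copy, and set $b_i^{t+1}=b_i^t(1+\delta(y_i^t-\frac12))$.
\end{itemize}
Choose $t\in[T]$ uniformly and return a solution drawn from $\mu^t$.
\end{mdframed}

\begin{theorem}\label{thm:main}
For every welfare problem and every $\eps\in(0,1]$, \textsc{AdjustQuotas}$(\eps)$ makes $O(\eps^{-3}\log(2n\Delta/\eps))$ queries per agent and has distortion at most $2+\eps$.
\end{theorem}

\begin{proof}
Each agent is queried at most $T+1$ times, which gives the first claim. Write $r_{ij}^t=r_i(\mu^t,\rho_{ij}^t,\theta_j)$. These numbers are fixed before the arms of round $t$ are drawn. Given the past, the mean of $b_i^ty_i^t$ is
\[
b_i^t\sum_jp_{ij}^tr_{ij}^t=\sum_j\tau_j\rho_{ij}^tr_{ij}^t\le\sum_j\tau_jd_i(\mu^t,\theta_j)\le\Delta v^*.
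\]
So Lemma~\ref{lem:budget} applies to each agent, with $V_i^t=\E[\sum_j\tau_jd_i(\mu^t,\theta_j)]$ and $B=\Delta v^*$.

We first bound the budgets. By \eqref{eq:round}, $\frac1T\sum_{t,i}V_i^t\le\ALG$. Part (a) of Lemma~\ref{lem:budget}, summed over the agents, gives
\begin{equation}\label{eq:budgets}
\frac1{2T}\sum_{t,i}\E[b_i^t]\le\ALG+\frac{v^*}{\delta T}\le\ALG+\delta\,\OPT .
\end{equation}

Next we bound the success probabilities. We have $\ln(2B/b_i^1)=\ln(2n\Delta)\le R\le\delta^2T$. Lemma~\ref{lem:bandit} and part (b) of Lemma~\ref{lem:budget} therefore show that, for \emph{every} agent $i$ and \emph{every} $j\in[R]$,
\begin{equation}\label{eq:rates}
\frac1T\sum_t\E[r_{ij}^t]\le\frac12+\frac\delta4+\delta+3\delta\le\frac12+5\delta .
\end{equation}

Finally, $\sum_j\tau_j\rho_{ij}^t=b_i^t$. Lemma~\ref{lem:lottery} with $Y=X$ gives, in every round,
\[
\sum_{i,j}\tau_jd_i(X,\theta_j)(1-r_{ij}^t)\le\frac12\sum_ib_i^t .
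\]
The coefficients $\tau_jd_i(X,\theta_j)$ are nonnegative and not random. Average over $t$ and take expectations. Using \eqref{eq:rates} and \eqref{eq:round} on the left, and \eqref{eq:budgets} on the right, we obtain
\begin{equation}\label{eq:final}
\bigl(\tfrac12-5\delta\bigr)(1-2\delta)\OPT\le\ALG+\delta\,\OPT .
\end{equation}
Hence $\ALG\ge(\frac12-7\delta)\OPT=(\frac12-\frac\eps6)\OPT\ge\OPT/(2+\eps)$.
\end{proof}

\subsection{A deterministic variant}

Testing every threshold removes the need for randomness. The number of queries still does not depend on $K$.

\begin{theorem}\label{thm:det}
For every welfare problem and every $\eps\in(0,1]$, a deterministic algorithm achieves distortion $2+\eps$ with $O(\eps^{-4}\log^2(2n\Delta/\eps))$ queries per agent.
\end{theorem}

\begin{proof}
Keep $\delta,R,\theta_j,\tau_j$ as above. Let $s=\lceil1/\delta\rceil$, $T=\lceil\delta^{-2}\ln(3n\Delta)\rceil$ and $\rho_{ij}^1=1/n$. In round $t$, let $\mu^t$ be the quota lottery of the requests $(i,\tau_j,\rho_{ij}^t)$. For each $i$ and $j$, query $e_i(\mu^t,u)$ at the $s$ depths $u=\rho_{ij}^t/s,\,2\rho_{ij}^t/s,\dots,\rho_{ij}^t$, skipping options that do not exist. Let $y_{ij}^t$ be the fraction of the $s$ depths that give an answer of at least $\theta_j$, and set
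\[
\rho_{ij}^{t+1}=\rho_{ij}^t\bigl(1+\delta(y_{ij}^t-\tfrac12)\bigr).
\]
At the end, let $\underline v(e)$ be the largest answer that the owner of $e$ gave for $e$ or a lower-ranked option, or $0$ if there is none. Return a solution that is optimal for $\underline v$. Each agent is queried at most $1+RsT$ times.

Define $\underline d_i$ like $d_i$, using $\underline v$ in place of $v$. If $y_{ij}^t>0$, then some queried option of value at least $\theta_j$ has depth at least $\rho_{ij}^ty_{ij}^t$. Thus $\rho_{ij}^ty_{ij}^t\le\underline d_i(\mu^t,\theta_j)\le\Delta$, and Lemma~\ref{lem:budget} applies to each pair $(i,j)$ with $B=\Delta$.

By \eqref{eq:depth}, $r_i(\mu^t,\rho^t_{ij},\theta_j)\le y_{ij}^t+\delta$, so part (b) gives \eqref{eq:rates}. The output is at least as good for $\underline v$ as every $\mu^t$, and $\underline v\le v$. So $\sum_{i,j}\tau_j\underline d_i(\mu^t,\theta_j)\le\ALG$ for every $t$. Part (a), multiplied by $\tau_j$ and summed, now gives
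\[
\frac1{2T}\sum_{t,i,j}\tau_j\rho_{ij}^t\le\ALG+\frac{v^*}{\delta T}\le\ALG+\delta\,\OPT .
\]
Lemma~\ref{lem:lottery} yields \eqref{eq:final} as before.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We show that any constant improvement on distortion $2$ costs a binary search at logarithmically many scales.

Fix $\eps\in(0,1)$ and let $\beta=\lceil36/\eps^2\rceil$. The $n=2M$ agents form $M$ couples, each with a left and a right partner. Let $L$ be the largest integer with $2\beta^L\le M$, and let $S=\lfloor K/L\rfloor$. For $K\ge n$ and large $n$ we have $L\ge1$ and $S\ge\sqrt K\ge16$.

A \emph{position} is a pair $(\ell,s)\in[L]\times[S]$, and $\ell$ is its \emph{tier}. Each agent has one option per position. A solution gives each couple either nothing or one position shared by both partners. It may place at most $\beta^\ell$ couples in tier $\ell$, and there are no other constraints. All agents rank the tiers in increasing order of $\ell$. Within a tier, left partners prefer smaller $s$ and right partners prefer larger $s$.

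\begin{theorem}\label{thm:lower}
For every $\eps\in(0,1)$ there are $c,n_0>0$ such that, for all even $n\ge n_0$ and all $K\ge n$, every randomized $k$-query algorithm with distortion at most $2-\eps$ on this problem has $k\ge c\log n\log K$.
\end{theorem}

\begin{proof}
We draw the values of the couples independently. A couple has independent uniform \emph{cutoffs} $\sigma_1,\dots,\sigma_L\in[S]$. It also has an independent \emph{type}, which is $\ell\in[L]$ with probability $\beta^\ell/M$ and $0$ otherwise. These probabilities are valid because $\sum_{\ell\in[L]}\beta^\ell\le2\beta^L\le M$.

Each partner's value for $(\ell,s)$ is either \emph{high}, equal to $\beta^{-\ell}$, or \emph{low}, equal to $\beta^{-\ell-1}$:
\begin{itemize}
\item the left partner's value is high exactly when $s\le\sigma_\ell$;
\item the right partner's value is high exactly when $s>\sigma_\ell$, or when $s=\sigma_\ell$ and the type is $\ell$.
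\end{itemize}
These values are consistent with the rankings. The total value of a couple for a position in tier $\ell$ is $(1+1/\beta)\beta^{-\ell}$, with one exception. A couple of type $\ell$ has total value $2\beta^{-\ell}$ for $(\ell,\sigma_\ell)$, which we call its \emph{compromise}.

\medskip\noindent\emph{The optimum.}
The number $Z_\ell$ of couples of type $\ell$ has mean $\beta^\ell$ and variance at most $\beta^\ell$. Thus
\[
\E[\min\{Z_\ell,\beta^\ell\}]=\beta^\ell-\tfrac12\E|Z_\ell-\beta^\ell|\ge\beta^\ell-\tfrac12\beta^{\ell/2}.
\]
Giving compromises to as many couples as possible shows that
\begin{equation}\label{eq:opt}
\E[\OPT]\ge(2-\beta^{-1/2})L .
\end{equation}

\medskip\noindent\emph{The algorithm.}
The welfare of any solution is at most $(1+1/\beta)L$, plus a bonus of $\beta^{-\ell}$ for each couple that gets its compromise in tier $\ell$. We bound the expected bonus of one couple. Fix the random bits of the algorithm and the values of all other couples.

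The \emph{reference run} is the execution in which the couple has its actual cutoffs but type $0$. A \emph{guess} is a position that, in this run, is queried from either partner or is assigned to the couple. Let $H$ be the number of tiers $\ell$ for which $(\ell,\sigma_\ell)$ is a guess. If the type is $\ell$ and $(\ell,\sigma_\ell)$ is not a guess, then the real execution coincides with the reference run and there is no bonus. The type is independent of the cutoffs, so the expected bonus is at most
\[
\sum_{\ell}\frac{\beta^\ell}{M}\,\beta^{-\ell}\,\Pr[(\ell,\sigma_\ell)\text{ is a guess}]=\frac{\E[H]}{M}.
\]

The couple answers at most $2k$ queries, each with two possible answers. So there are at most $4^k$ reference runs, and each has at most $2k+1$ guesses. Consider a fixed set $G$ of at most $2k+1$ positions, $g_\ell$ of which are in tier $\ell$. Let $H_G$ be the number of tiers with $(\ell,\sigma_\ell)\in G$. Independence of the cutoffs gives
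\[
\E\bigl[S^{H_G/2}\bigr]\le\prod_\ell\Bigl(1+\frac{g_\ell}{\sqrt S}\Bigr)\le e^{(2k+1)/4}.
\]
Summing over the possible sets of guesses, $\E[S^{H/2}]\le4^ke^{(2k+1)/4}\le e^{2k+1}$. By Jensen's inequality, $\E[H]\le(4k+2)/\ln S$. Adding up the $M$ couples, we obtain
\begin{equation}\label{eq:alg}
\E[\ALG]\le\Bigl(1+\frac1\beta\Bigr)L+\frac{4k+2}{\ln S}.
\end{equation}

Distortion at most $2-\eps$ implies $\E[\OPT]\le(2-\eps)\E[\ALG]$. With \eqref{eq:opt} and \eqref{eq:alg}, this gives
\[
2\cdot\frac{4k+2}{\ln S}\ \ge\ \Bigl(\eps-\frac1{\sqrt\beta}-\frac2\beta\Bigr)L\ \ge\ \frac{\eps L}{2}.
\]
The theorem follows, since $L=\Theta(\log n)$ for fixed $\eps$ and $\ln S\ge\frac12\ln K$.
\end{proof}

Together with the upper bounds, this determines the query complexity on both sides of $2$.

\begin{corollary}\label{cor:threshold}
Fix $D>1$ with $D\ne2$. Consider the welfare problems with at most $n$ agents, at most $K$ options per agent, where $K\ge n$, and $\Delta\le n^{O(1)}$. In the worst case, the number of queries per agent that a randomized algorithm needs for distortion $D$ is
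\[
\Theta(\log n)\quad\text{if }D>2,\qquad\qquad\Theta(\log n\log K)\quad\text{if }D<2.
\]
\end{corollary}

\begin{proof}
For $D>2$, use Theorem~\ref{thm:main} and \eqref{eq:known}. For $D<2$, use Proposition~\ref{prop:binary} and Theorem~\ref{thm:lower}.
\end{proof}

\section{One Query per Agent}\label{sec:one}

For $Q\subseteq N$ and $\rho>0$, let $\mu(Q,\rho)$ be the quota lottery of the requests $(i,1,\rho)$ for $i\in Q$. It depends on $Q$ only as a set, and we can compute it without queries. In the algorithm below, each waiting agent $i$ has a \emph{probe} $c_i$, the option on which she would be queried. Her probe moves down her ranking until she is queried or dismissed.

\begin{mdframed}
\textsc{OneLook}

\medskip\noindent
Let $L=\lceil\log_2(4n\Delta)\rceil$, $\pi=1/(2L)$ and $\rho_\ell=2^\ell/(2n)$.
\begin{enumerate}
\item Make each agent a \emph{scout} independently with probability $1/2$, and query the top option of every scout. Let $\bar v$ be the largest answer and $i_0$ the first scout who gave it, in a fixed order of the agents. If there is no scout or $\bar v=0$, return any solution.
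\item With probability $1/2$, do the following. Draw $g$ uniformly from the powers of two in $[1,\Delta]$. Return a solution in which the $g$-th best option of $i_0$ is ranked as high as possible, or any solution if none gives her $g$ options.
\item Otherwise, draw $j\in[L]$ uniformly and let $\theta=2^{-j}\bar v$. Every non-scout is \emph{waiting}, and her probe is her top option. For $\ell=0,\dots,L-1$:
\begin{itemize}
\item Select each waiting agent independently with probability $\pi$ and query her probe. She stops waiting. Let $P_\ell$ be the set of selected agents whose answer is at least $\theta$, and let $\mu_\ell=\mu(P_\ell,\rho_\ell)$.
\item For each agent $i$ still waiting, draw $u\in(0,\rho_\ell]$ uniformly and let $e=e_i(\mu(P_\ell\cup\{i\},\rho_\ell),u)$. If $e$ does not exist, she stops waiting. Otherwise her probe becomes the lower-ranked of $c_i$ and $e$.
\end{itemize}
Choose $\ell\in\{0,\dots,L-1\}$ uniformly and return a solution drawn from $\mu_\ell$.
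\end{enumerate}
\end{mdframed}

We first analyze Step~3 for a fixed threshold.

\begin{lemma}\label{lem:one}
Fix the set $N'$ of non-scouts and the threshold $\theta$. The output $Y$ of Step~3 satisfies
\[
\theta\sum_{i\in N'}d_i(X,\theta)\le8L^2\,\E[\SW(Y)].\]
\end{lemma}

\begin{proof}
Write $d_i=d_i(X,\theta)$ and $d(Q)=\sum_{i\in Q}d_i$. Let $t=d(N')$. We may assume $t\ge1$. Call an agent \emph{alive} if she is waiting and her probe has value at least $\theta$. Let $A_\ell$ be the set of alive agents at the start of round $\ell$, and $A_L$ the set at the end. These sets are nested, and $d(A_0)=t$.

Condition on everything before round $\ell$. Then $P_\ell$ contains each member of $A_\ell$ independently with probability $\pi$, and contains nobody else. For every nonnegative function $f$,
\begin{equation}\label{eq:swap}
\E\sum_{i\in A_\ell\setminus P_\ell}f(i,P_\ell\cup\{i\})
=(1-\pi)\sum_{i\in A_\ell}\E[f(i,P_\ell\cup\{i\})]
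\le\frac1\pi\,\E\sum_{i\in P_\ell}f(i,P_\ell).
\end{equation}
This holds because $P_\ell\cup\{i\}$ is independent of the event $i\in P_\ell$. Put $r(i,Q)=r_i(\mu(Q,\rho_\ell),\rho_\ell,\theta)$. By \eqref{eq:depth}, an agent $i\in A_\ell\setminus P_\ell$ stays alive with probability $r(i,P_\ell\cup\{i\})$.

We apply \eqref{eq:swap} twice and remove the conditioning. The choice $f=r$ gives
\begin{equation}\label{eq:survive}
\rho_\ell\,\E|A_{\ell+1}|\le\frac1\pi\,\E\sum_{i\in P_\ell}d_i(\mu_\ell,\theta)\le\frac{\E[\SW(\mu_\ell)]}{\pi\theta}.
\end{equation}
For the choice $f(i,Q)=d_i\cdot(1-r(i,Q))$, Lemma~\ref{lem:lottery} gives $\sum_{i\in P_\ell}f(i,P_\ell)\le\rho_\ell|P_\ell|/2$. We also have $\E|P_\ell|=\pi\,\E|A_\ell|$ and $\E[d(P_\ell)]\le\pi t$. Therefore
\begin{equation}\label{eq:loss}
\E[d(A_\ell)-d(A_{\ell+1})]\le\pi t+\frac{\rho_\ell}{2}\,\E|A_\ell| .
\end{equation}

At the two ends, $\rho_0|A_0|/2\le1/4\le t/4$ and $d(A_L)\le\Delta|A_L|\le\rho_L|A_L|/2$. Sum \eqref{eq:loss} over $\ell$, and use $\rho_{\ell+1}/2=\rho_\ell$ and \eqref{eq:survive}:
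\[
t\le L\pi t+\frac t4+\sum_{\ell=0}^{L-1}\rho_\ell\,\E|A_{\ell+1}|\le\frac{3t}4+\frac{2L^2}{\theta}\,\E[\SW(Y)].\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:one}
For every welfare problem, \textsc{OneLook} makes at most one query per agent and has distortion at most $70\lceil\log_2(4n\Delta)\rceil^3$.
\end{theorem}

\begin{proof}
An agent is queried only as a scout or at the moment she stops waiting, so at most once. Let $i^*$ be the first agent who has an option of value $v^*$, and let $W$ be her total value in $X$. With probability $1/2$ she is a scout, and then $i_0=i^*$ and $\bar v=v^*$. We count only the welfare obtained on this event.

Let $a_g$ be the value of her $g$-th best option in $X$, or $0$ if there is none. Then $W\le\sum_gg\,a_g$, where $g$ ranges over the powers of two in $[1,\Delta]$. There are at most $L$ of these. Step~2 obtains welfare at least $g\,a_g$, and at least $v^*$ when $g=1$. Hence $\max\{W,v^*\}\le4L\cdot\ALG$.

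For Step~3, note that every $x\in[0,v^*]$ satisfies
\[
x\le2^{-L}v^*+\sum_{j=1}^L2^{-j}v^*\,\mathbf 1[x\ge2^{-j}v^*].
\]
Sum this over the at most $n\Delta$ options in $X$ that belong to non-scouts, and apply Lemma~\ref{lem:one} for each $j$. The total value of these options is at most $v^*/4$ plus $8L^3$ times the expected welfare of Step~3. Every agent other than $i^*$ is a non-scout with probability $1/2$. The probability that $i^*$ is a scout and Step~3 is run is $1/4$. So
\[
\tfrac12(\OPT-W)\le v^*/4+32L^3\,\ALG .
\]
It follows that $\OPT\le W+v^*/2+64L^3\ALG\le(6L+64L^3)\ALG\le70L^3\ALG$.
\end{proof}

\section{Consequences for Graph Problems and Voting}\label{sec:apps}

In Ordinal-Max-on-Graphs \cite{Few}, the vertex set $U$ consists of agents and possibly items, and the solutions are a given family of edge sets. An edge from agent $i$ to an item $j$, or a directed edge from $i$ to an agent $j$, has weight $v_i(j)$. An undirected edge between agents has weight $v_i(j)+v_j(i)$. We make each term $v_i(j)$ an option of $i$, and identify an edge set with the set of its terms. This gives a welfare problem with $n,K,\Delta\le|U|$.

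\begin{corollary}
For every problem in Ordinal-Max-on-Graphs and every constant $\eps>0$, randomized algorithms achieve
\begin{itemize}
\item distortion $2+\eps$ with $O(\log|U|)$ queries per agent;
\item distortion $O(\log^3|U|)$ with one query per agent.
\end{itemize}
This includes two-sided and general graph matching, their perfect variants, max $k$-sum clustering, general resource allocation and the clearing of kidney exchanges. For every constant $\eps\in(0,1)$, some problem in the framework needs $\Omega(\log^2|U|)$ queries for distortion $2-\eps$.
\end{corollary}

\begin{proof}
The upper bounds are Theorems~\ref{thm:main} and~\ref{thm:one}. For the lower bound, take $K=n$ in Theorem~\ref{thm:lower} and let the positions be the items.
\end{proof}

In voting we have $\Delta=1$, so our upper bounds do not depend on the number of alternatives.

\begin{corollary}
In voting with $n$ agents and any number of alternatives, for every constant $\eps\in(0,1)$:
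\begin{itemize}
\item distortion $2+\eps$ is achievable with $O(\log n)$ queries per agent by a randomized algorithm, and with $O(\log^2n)$ by a deterministic one;
\item distortion $O(\log^3n)$ is achievable with one query per agent by a randomized algorithm;
\item no number of queries that depends only on $n$ guarantees distortion $2-\eps$.
\end{itemize}
\end{corollary}

\begin{proof}
The first two statements follow from Theorems~\ref{thm:main}, \ref{thm:det} and~\ref{thm:one}. For the third, let the alternatives be the solutions of the problem in Section~\ref{sec:lower}. An agent ranks them by the position she receives, puts those that give her nothing last, and breaks ties in a fixed way. A query about an alternative is simulated by at most one query about an option. Now fix a large even $n$ and let $K$ grow in Theorem~\ref{thm:lower}.
\end{proof}

\section{Conclusion and Open Problems}

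For randomized algorithms and constant distortion above $2$, no welfare problem with polynomially bounded $\Delta$ needs asymptotically more queries than one-sided matching. Below $2$, some problems need a binary search at every scale.

Several questions remain. Theorem~\ref{thm:main} uses randomness to choose which threshold to test. We do not know whether deterministic algorithms can achieve constant distortion with $O(\log n)$ queries on all problems; Theorem~\ref{thm:det} leaves a logarithmic gap. Theorem~\ref{thm:lower} concerns one particular problem, and it would be useful to know which others have the same barrier below $2$. We have not treated distortion exactly $2$. For one query, the optimal distortion lies between $\log n/\log\log n$ and $\log^3 n$. Finally, we have counted queries and not running time. The quota lottery solves a convex program whose most violated constraint can be found by solving the full-information problem. A natural next step is an efficient implementation that uses only an approximation algorithm for that problem.

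\end{document}
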